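# Coefficients of whole-plane SLE for every κ, and the full generalized integral means spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(z)=\sum a_nz^n$ be the interior whole-plane SLE$_\kappa$ map. It is known that $\mathbb E|a_n|^2=n$ for $\kappa=2$ and $\mathbb E|a_n|^2=1$ for $\kappa=6$. We find the asymptotics of $\mathbb E|a_n|^2$, with an explicit constant, for every $\kappa>0$. The behaviour changes at $\kappa=14+2\sqrt{41}$, where a logarithm appears. We also prove, for all real exponents, the four-phase formula for the generalized integral means spectrum conjectured by Duplantier, Ho, Le and Zinsmeister.

## 1. Introduction

Fix $\kappa>0$ and let $\lambda(t)=e^{i\sqrt\kappa B_t}$, with $B_t$ a standard Brownian motion. Interior whole-plane SLE$_\kappa$ is the Loewner chain on the unit disc defined by
$$\partial_tf_t(z)=zf_t'(z)\frac{\lambda(t)+z}{\lambda(t)-z},\qquad \lim_{t\to\infty}f_t(e^{-t}z)=z .$$
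Write $f=f_0=\sum_{n\ge1}a_nz^n$. For real $p,q$ put
$$G(z)=\mathbb E\big[|f'(z)|^p\,|z/f(z)|^q\big],\qquad 
\beta(p,q)=\limsup_{r\to1}\frac{\log\int_0^{2\pi}G(re^{i\theta})\,d\theta}{-\log(1-r)} .$$

### Known results

Loutsenko [1] and Duplantier, Nguyen, Nguyen and Zinsmeister [2] proved that $\mathbb E|a_n|^2=n$ for $\kappa=2$ and $\mathbb E|a_n|^2=1$ for $\kappa=6$. Extensions to Lévy driving functions are in [1, 2, 4]. For general $\kappa$, the order $n^{\beta(2,0)-3}$ was predicted in [1, 2].

Duplantier, Ho, Le and Zinsmeister [7] conjectured that $\beta(p,q)$ takes the following forms in four explicit regions:
$$\beta_{\rm tip}=-p-1+\tfrac14\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\big),\qquad \beta_{\rm lin}=p-\tfrac{(4+\kappa)^2}{16\kappa},$$
$$\beta_0=-p+\tfrac{4+\kappa}{4\kappa}\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa p}\big),\qquad \beta_1=3p-2q-\tfrac12-\tfrac12\sqrt{1+2\kappa(p-q)} .$$
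For $q=0$ the form $\beta_1$ was already conjectured in [1], and it was derived in [3] along countably many curves in the $(p,\kappa)$-plane.

Building on [2, 5, 6], the authors of [7] proved the conjecture in the first three regions and in part of the $\beta_1$ region. In the remainder they proved only $\beta\le\beta_1$. Ho [8] enlarged the proved part. For $q=0$, the best result [8] covers $p\le(2+\kappa)(6+\kappa)/(8\kappa)$. So, to my knowledge, even the exponent $\beta(2,0)$ was unproved for $2<\kappa<6$.

### New results

Put $\tau=2/\kappa$ and
$$M(s)=\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|^{2s}d\theta=\frac{4^s\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)},$$
$$\mathcal C(a,a')=4^{aa'/\tau}e^{-I(a,a')},\qquad I(a,a')=\int_0^\infty\frac{(1-e^{-at})(1-e^{-a't})}{(e^{t/2}+1)(e^{\tau t}-1)}\,\frac{dt}t .$$
The last integral converges when $a$, $a'$ and $a+a'$ have real part greater than $-\frac12-\tau$.

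**Theorem 1.** Let $\kappa_c=14+2\sqrt{41}$, $\gamma_1=(1+\sqrt{1+4\kappa})/\kappa$, $a=\gamma_1-2\tau$ and $b=-\gamma_1-\tau$. The following hold as $n\to\infty$.

(i) If $0<\kappa<\kappa_c$, then
$$\mathbb E|a_n|^2\sim\frac{\mathcal C(\gamma_1-1,a)\,M(\gamma_1)}{\Gamma\big(\frac{11-\sqrt{1+4\kappa}}2\big)}\;n^{(5-\sqrt{1+4\kappa})/2}.$$

(ii) If $\kappa=\kappa_c$, then
$$\mathbb E|a_n|^2\sim\frac{\mathcal C(a,b)\,M(\gamma_1)}{\Gamma(8/\kappa)}\,\frac{\kappa a\,\Gamma(a+\frac12)}{4^a\sqrt\pi\,\Gamma(a)}\;n^{8/\kappa-3}\log n .$$

(iii) If $\kappa>\kappa_c$, then
$$\mathbb E|a_n|^2\sim\frac{\mathcal C(a,b)\,M(2\tau)}{\Gamma(8/\kappa)}\,\frac{{}_2F_1(-a,-b;1+2\tau;1)}{{}_2F_1(-a,-b;\frac12;1)}\;n^{8/\kappa-3}.$$

The values $\kappa=6$ and $\kappa=2$ are exactly those at which an argument of $\mathcal C$ in (i) vanishes. There (i) reads $1$ and $n$ respectively. For $\kappa=4$ it reads approximately $0.98\,n^{0.438}$.

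For general $p,q$ put $m=p-q$ and
$$X=\frac{\sqrt{1+2\kappa m}}\kappa,\qquad Y=\frac{\sqrt{(4+\kappa)^2-8\kappa p}}{2\kappa},\qquad x=(X-\tfrac14)_+,\qquad y=(Y-\tfrac14)_+ .$$
We set $x=0$, respectively $y=0$, if the corresponding radicand is negative.

**Theorem 2.** For all $\kappa>0$ and all $(p,q)\in\mathbb R^2$,
$$\beta(p,q)=\beta_{\rm lin}+\max\Big\{\kappa x^2,\ \kappa\big(y-\tfrac1\kappa\big)_+^2,\ \kappa y^2-\tfrac32-\tfrac3\kappa\Big\}.$$

When positive, the three entries equal $\beta_1-\beta_{\rm lin}$, $\beta_0-\beta_{\rm lin}$ and $\beta_{\rm tip}-\beta_{\rm lin}$. Thus Theorem 2 is the full conjecture of [7], and it contains the conjecture of [1].

Finally, let
$$A(\gamma)=\tfrac\kappa2\gamma^2-(2+\tfrac\kappa2)\gamma+p,\qquad B(\gamma)=\tfrac\kappa2\gamma^2-\gamma-m .$$
When real, $\gamma_0=\frac12+\tau-Y$ is the smaller root of $A$ and $\gamma_1=\frac1\kappa+X$ is the larger root of $B$. Let
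$$\Omega=\{x>0,\ y<x+1/\kappa\}=\{X>\tfrac14,\ Y^2<\gamma_1^2\}.$$
This set contains the interior of the $\beta_1$ region.

**Theorem 3.** For parameters in $\Omega$, write the two (possibly complex) roots of $A$ as $\gamma_1-a$ and $\gamma_1-a'$. Then, as $r\to1$,
$$(1-r^2)^{\beta_1}G(re^{i\theta})\to\mathcal C(a,a')\,|1-e^{i\theta}|^{2\gamma_1}\quad\text{in }L^1_{\rm loc}(0,2\pi).$$

The main new idea is to study all the integrals $\int G\,|1-z|^{2\nu}d\theta$ at once. They satisfy a three-term relation in $\nu$ and are log-convex in $\nu$, and this determines their growth rates.

## 2. The equation

Besides Koebe's distortion estimates, we use one fact about SLE. It is the Beliaev–Smirnov equation [5], in the form proved in [7, §4] and restated in [8, §1.2]. The function $G$ is real-analytic in the disc, $G(0)=1$, and
$$\Big[-\frac\kappa2(z\partial-\bar z\bar\partial)^2-\frac{1+z}{1-z}z\partial-\frac{1+\bar z}{1-\bar z}\bar z\bar\partial+2\operatorname{Re}\Big(\frac q{1-z}-\frac p{(1-z)^2}\Big)+2m\Big]G=0. \tag{1}$$

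Write $z=re^{i\theta}$ with $r=\tanh(T/2)$, so that $1-r^2\sim4e^{-T}$. Define an involution $\theta\mapsto\theta^*$ of the circle by $e^{i\theta^*}=(r-e^{i\theta})/(1-z)$. Put $c=\cos\theta$, $c^*=\cos\theta^*$ and
$$h=\frac{|1-z|^2}{2r}=\coth T-c,\qquad H=\frac{|1-z|^2}{1-r^2}=h\sinh T,\qquad w=\frac1{H\sinh T}=\coth T-c^* .$$
Then $e^{-T}\le H\le e^T$, the involution sends $H$ to $1/H$, and
$$\partial_\theta\log H=\frac{\sin\theta}h,\qquad\partial_T\log H=c^*,\qquad\frac{\sin^2\theta}h=c+c^*,\qquad \partial_Th=-wh. \tag{2}$$

Let $F=(1-r^2)^mG$. Multiply (1) by $h$; its potential becomes $pc^*+m(r-c)$. Since $\partial_T\log(1-r^2)=-r$, we obtain
$$\mathcal LF=0,\qquad \mathcal L=\tfrac\kappa2h\,\partial_\theta^2-\sin\theta\,\partial_\theta+pc^*-mc-\partial_T .$$
By (2), for any $\gamma$ and any smooth $g$,
$$H^{-\gamma}\mathcal L(H^\gamma g)=\tfrac\kappa2h\,g_{\theta\theta}+(\kappa\gamma-1)\sin\theta\,g_\theta+\big(B(\gamma)c+A(\gamma)c^*\big)g-g_T. \tag{3}$$

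For real $\nu$ let $J_\nu(T)=\int_0^{2\pi}FH^\nu d\theta$. Put $U(\nu)=B(-1-\nu)$, $D(\nu)=A(-\nu)$ and $P=U+D$. Integration by parts and (2) give
$$J_\nu'=\int FH^\nu\big(U(\nu)c+D(\nu)c^*\big)d\theta
=P(\nu)\coth T\,J_\nu-\frac{U(\nu)J_{\nu+1}+D(\nu)J_{\nu-1}}{\sinh T}. \tag{4}$$

With $\nu_+=-\frac34-\frac1\kappa$ and $\nu_-=-\frac34-\frac2\kappa$, we have
$$U=\tfrac\kappa2\big[(\nu-\nu_++\tfrac14)^2-X^2\big],\qquad D=\tfrac\kappa2\big[(\nu-\nu_--\tfrac14)^2-Y^2\big].$$
Consequently $P''=2\kappa$, $P'(\nu_\pm)=\pm1$, and
$$P(\nu_+)-\nu_+=\beta_{\rm lin}-m,\qquad P(\nu_-)+\nu_-=\beta_{\rm lin}-m-\tfrac32-\tfrac3\kappa. \tag{5}$$

## 3. Proof of Theorem 2

The *rate* of a function $\varphi(T)$ is $\limsup_{T\to\infty}T^{-1}\log|\varphi(T)|$.

**Lemma 4.** Let $J>0$ have finite rate $\Lambda$. Suppose that $J'=P\coth T\,J+N+E$, where $P$ is a constant and $E$ has rate less than $\Lambda$.

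- If $N\le0$, then $\Lambda\le P$.
- If $N\ge0$, then $\Lambda\ge P$.
- If $N=0$, then $J/\sinh^PT$ has a finite positive limit.

*Proof.* Choose $\lambda<\Lambda$, $\lambda\ne P$, with $E=O(e^{\lambda T})$. Put $j=J/\sinh^PT$, so that $j'=(N+E)/\sinh^PT$.

If $N\le0$, integration gives $\Lambda\le\max(P,\lambda)$, hence $\Lambda\le P$. If $N\ge0$ and $\Lambda<P$, then $j\to0$, so $j(T)\le\int_T^\infty|E|\sinh^{-P}$. This gives $\Lambda\le\lambda$, a contradiction. If $N=0$, then $\Lambda=P$ and $j'$ is integrable at infinity. The limit of $j$ is nonzero by the same estimate. ∎

Let $\Lambda(\nu)$ be the rate of $J_\nu$, so that $\beta(p,q)=m+\Lambda(0)$. Koebe's estimates give $|\log F|\le(|p|+|m|)T$. Hence $\Lambda$ is finite. It is convex by Hölder's inequality, and 1-Lipschitz because $|\log H|\le T$. Also $\Lambda(\nu)\ge|\nu|-\text{const}$, because $H\ge e^T/2$ on half of the circle and $H\le2e^{-T}$ for $|\theta|\le e^{-T}$.

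Let $(-\infty,\nu_L]$ and $[\nu_R,\infty)$ be the maximal intervals on which $\Lambda$ has slope $-1$ and $+1$. A priori they may be empty, but the lower bound shows that neither is all of $\mathbb R$.

By convexity, $\Lambda(\nu-1)-1<\Lambda(\nu)$ for $\nu>\nu_L$. For such $\nu$, the $D$-term in (4) has smaller rate than $J_\nu$. The same holds for the $U$-term when $\nu<\nu_R$. Put $\Delta=\Lambda-P$. Lemma 4 gives:

**(I)** For $\nu>\nu_L$: if $U(\nu)\ge0$ then $\Delta(\nu)\le0$, and if $U(\nu)\le0$ then $\Delta(\nu)\ge0$.

**(II)** For $\nu<\nu_R$: the same statements hold with $D$ in place of $U$.

**(III)** $\Delta=0$ on $(\nu_L,\nu_R)$.

Since $|P'|\le1$ only on $[\nu_-,\nu_+]$, (III) shows that either $\nu_L=\nu_R$ or $\nu_-\le\nu_L<\nu_R\le\nu_+$. In particular $\nu_L$ and $\nu_R$ are finite. There are therefore real numbers $s_L,s_R$ with
$$\Delta=\kappa\big(s_L-(\nu-\nu_-)^2\big)\ \text{ for }\nu\le\nu_L,\qquad\Delta=\kappa\big(s_R-(\nu-\nu_+)^2\big)\ \text{ for }\nu\ge\nu_R. \tag{6}$$
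All these facts are symmetric under the reflection exchanging $\nu_+$ and $\nu_-$, which exchanges the roles of $(U,X,x,\nu_R)$ and $(D,Y,y,\nu_L)$.

**Step 1: $\Delta\ge0$ on $[\nu_-,\nu_+]$.** Fix $\nu\in(\nu_-,\nu_+)$. First take $X$ and $Y$ slightly smaller than $\frac14$. Then the root $\nu'=\nu_+-\frac14+X$ of $U$ lies in $(\nu,\nu_+)$.

If $\nu_R<\nu'$, then (I) gives $\Delta(\nu')=0\ge\Delta(\nu_+)$, which contradicts (6). So $\nu_R>\nu$, and symmetrically $\nu_L<\nu$. By (III), $\Delta(\nu)=0$.

Thus $\Delta(\nu)$ vanishes on a nonempty open set of parameters $(p,m)$. It is a convex function of $(p,m)$, by Hölder's inequality and because $P$ is affine in $(p,m)$. So it is nonnegative for all parameters. The endpoints $\nu_\pm$ follow by continuity.

**Step 2: the values of $s_L$ and $s_R$.** Since $\Lambda$ is 1-Lipschitz, $\Delta$ is strictly increasing on $(-\infty,\nu_-]$ and strictly decreasing on $[\nu_+,\infty)$. By Step 1, $\{\Delta\ge0\}$ is an interval $[\ell,\rho]\supset[\nu_-,\nu_+]$. We claim that
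$$\rho>\nu_L\ \Rightarrow\ \rho=\nu_++x,\qquad\qquad\ell<\nu_R\ \Rightarrow\ \ell=\nu_--y. \tag{7}$$
Suppose $\rho>\nu_L$. By (I), $U>0$ on $(\rho,\infty)$, so $\nu_++x\le\rho$. This settles the case $\rho=\nu_+$. If $\rho>\nu_+$, then (I) also gives $U<0$ just to the left of $\rho$. So $\rho$ is the larger root of $U$, namely $\nu_++x$. The second implication is symmetric.

There are now three cases.

*(a) $\rho\le\nu_L$.* Then $\nu_L=\nu_R\ge\nu_+$. By (6) and (7), $s_L=y^2$ and $\rho=\nu_-+y$, so $y\ge1/\kappa$. The roots of $D$ are $\nu_--y$ and $\rho+\frac12$, so $D<0$ near $\rho$. As $\Delta<0$ to the right of $\rho$, (II) forces $\nu_R=\rho$. Hence $s_R=(y-1/\kappa)^2$. By (I), $U>0$ on $(\rho,\infty)$, so $x\le y-1/\kappa$.

*(b) $\ell\ge\nu_R$.* Symmetrically, $\nu_L=\nu_R=\nu_+-x$, $s_R=x^2$, $s_L=(x-1/\kappa)^2$ and $y\le x-1/\kappa$.

*(c) $\rho>\nu_L$ and $\ell<\nu_R$.* Then $\ell\le\nu_L\le\nu_R\le\rho$, and (6) and (7) give $s_R=x^2$ and $s_L=y^2$.

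- If $\nu_L<\nu_R$, then $\nu_L=\nu_-+y$ and $\nu_R=\nu_+-x$, so $x+y<1/\kappa$.
- If $\nu_L=\nu_R$, write $\Delta(\nu_R)=\kappa t^2$. By (6), $x$ and $y$ are the distances in the plane from $(\nu_R,t)$ to $(\nu_+,0)$ and $(\nu_-,0)$. Since $\ell<\nu_R<\rho$, we have $t\neq0$ unless $\nu_-<\nu_R<\nu_+$.

In both subcases $|x-y|<1/\kappa$.

In every case, therefore,
$$s_R=\max(x,y-1/\kappa)^2,\qquad s_L=\max(y,x-1/\kappa)^2 .$$
Since $0\notin[\nu_-,\nu_+]$, convexity shows that $\Lambda(0)$ is the larger of the values at $0$ of the two affine pieces of $\Lambda$:
$$\Lambda(0)=\max\{P(\nu_+)-\nu_++\kappa s_R,\ P(\nu_-)+\nu_-+\kappa s_L\}.$$
Now use (5). The entry $x-1/\kappa$ in $s_L$ is dominated by the entry $x$ in $s_R$. This proves Theorem 2. ∎

We record a consequence for $\Omega$, where case (a) is excluded. There, either $\nu_R=\nu_+-x=-\frac12-\gamma_1$, or we are in case (c) with $t\ne0$. In the latter case $y>0$ and $\nu_R<\nu_-+y=-\frac12-\gamma_0$. Put $\nu_1=\nu_++x=\gamma_1-1-\tau$. Then in $\Omega$,
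$$\nu_+-x\le\nu_R<\nu_1,\qquad\nu_R\le-\tfrac12-\min(\gamma_0,\gamma_1), \tag{8}$$
where $\gamma_0$ is omitted if it is not real.

## 4. Convergence in Ω

**Proposition 5.** In $\Omega$ there is a constant $C\in(0,\infty)$ such that, for every $\nu>-\frac12-\min(\gamma_0,\gamma_1)$,
$$(1-r^2)^{\beta_1}|1-z|^{2\nu}G(z)\to C\,|1-e^{i\theta}|^{2(\gamma_1+\nu)}\quad\text{in }L^1(0,2\pi).$$

*Proof.* We use the standard relative entropy method, for $T\ge1$. Put $A_1=A(\gamma_1)$, so that $\beta_1=m+\gamma_1+A_1$. By §3, $\Lambda(\nu)=\nu+\gamma_1+A_1$ for $\nu\ge\nu_R$. Define
$$R=FH^{-\gamma_1}(\sinh T)^{-A_1},\qquad\mu=h^{\gamma_1+\nu_1}=h^{2x-1/2}.$$
By (3),
$$R_T=\tfrac\kappa2\,\mu^{-1}(h\mu R_\theta)_\theta-A_1wR. \tag{9}$$
For $\nu\ge\nu_R$ we have $\int Rh^{\gamma_1+\nu}d\theta=J_\nu/\sinh^{\Lambda(\nu)}T$. We need three facts.

*First, $\int R\mu\big/\!\int\mu$ tends to some $R_\infty\in(0,\infty)$.* Indeed $U(\nu_1)=0$ and $\nu_1>\nu_L$, so Lemma 4 applies to $J_{\nu_1}$ with $N=0$. Also $\int\mu$ converges, because $x>0$.

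*Second, $\int Rh^{\gamma_1+\nu}$ is bounded for each $\nu>\nu_R$.* For $\nu\ge\nu_1$ this follows from the first fact. For $\nu_R<\nu<\nu_1$, (6) and (8) give $P(\nu)<\Lambda(\nu)$. If the claim holds for $\nu+1$, then (4) reads $J_\nu'=P(\nu)\coth T\,J_\nu+O(e^{\Lambda(\nu)T})$, so it holds for $\nu$. Finitely many such steps suffice.

*Third, $\int w(1+R)\mu$ decays exponentially.* We have $\int wR\mu=J_{\nu_1-1}/\sinh^{1+\Lambda(\nu_1)}T$, which decays exponentially because $\nu_1>\nu_L$. Since $w$ is bounded, $w=O(w^\delta)=O(e^{-2\delta T}h^{-\delta})$ for $0<\delta<\min(1,2x)$. This handles $\int w\mu$.

Let $\Phi(t)=\sqrt{1+(t-R_\infty)^2}-1$. By (2) and (9),
$$\frac d{dT}\int\Phi(R)\mu=-\frac\kappa2\int\Phi''(R)R_\theta^2\,h\mu+O\Big(\int w(1+R)\mu\Big).$$
Hence $\int\Phi(R)\mu$ converges, and $\int\Phi''(R)R_\theta^2h\mu\to0$ along some sequence $T_j\to\infty$.

A primitive $\Xi$ of $\sqrt{\Phi''}$ is bounded and strictly increasing, and $\partial_\theta\Xi(R(T_j,\cdot))\to0$ in $L^2_{\rm loc}(0,2\pi)$. Along a subsequence, $R(T_j,\cdot)$ therefore converges locally uniformly to a constant in $[0,\infty]$.

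Apply the second fact with $\nu$ slightly smaller than $\nu_1$. It shows that the mass of $R\mu$ on $\{h<\varepsilon\}$ tends to $0$ with $\varepsilon$, uniformly in $T$. So the constant equals $R_\infty$, and $\int\Phi(R)\mu\to0$ along the subsequence. As the full limit exists, it is $0$. Thus $R\to R_\infty$ in $L^1_{\rm loc}(0,2\pi)$.

Using the second fact in the same way, we get $\int|R-R_\infty|h^{\gamma_1+\nu}\to0$ for all $\nu>\nu_R$; here $\gamma_1+\nu>-\frac12$ by (8). Finally,
$$G=(1-r^2)^{-\beta_1}|1-z|^{2\gamma_1}(2r)^{A_1}R .$$
By (8), the proposition holds with $C=2^{A_1}R_\infty$. ∎

## 5. Two symmetries, and the proof of Theorem 3

Given real $a,b$, put $\gamma=(\tau-a-b)/2$ and $a'=-1-\tau-b$. Choose $p,m$ so that $A(\gamma)=0$ and $B$ has the roots $\gamma+a$ and $\gamma+b$. The other root of $A$ is then $\gamma+a-a'$.

Let $g_{a,b}=FH^{-\gamma}$. By (3), it solves
$$\mathcal M_{a,b}\,g:=hg_{\theta\theta}-(a+b)\sin\theta\,g_\theta+ab\,c\,g-\tau g_T=0,\qquad g(0,\cdot)=1 .$$
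By the maximum principle, it is the only solution on the circle that is smooth for $T>0$ and continuous for $T\ge0$.

**Lemma 6.**

(i) If $a,b\notin\mathbb Z$, then $\int g_{a,b}\,d\theta=\int g_{-1-b,-1-a}\,d\theta$ for all $T$.

(ii) For all real $a,b$, we have $g_{a,b}(T,\theta)=H^a\,g_{a,a'}(T,\theta^*)$.

*Proof.* (i) As in [3, 4], the Fourier coefficients of $g_{a,b}$ satisfy a tridiagonal system:
$$\tau g_n'=-n^2\coth T\,g_n+\tfrac12(n-1-a)(n-1-b)g_{n-1}+\tfrac12(n+1+a)(n+1+b)g_{n+1},$$
with $g_n(0)=\delta_{n0}$. They are real-analytic on $[0,\infty)$. Such a solution is unique, because the $k$th Taylor coefficient of $g_n$, multiplied by $\tau k+n^2$, is determined by coefficients of lower order. The substitution
$$\tilde g_n=\frac{(1+a)_{|n|}(1+b)_{|n|}}{(-a)_{|n|}(-b)_{|n|}}\,g_n,$$
where $(\cdot)_n$ is the rising factorial, turns the system into the one for $(-1-b,-1-a)$. It leaves $g_0$ unchanged.

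(ii) By (3),
$$\mathcal M_{a,b}H^k=\big[(k-a)(k-b)c+k(k-a+a')c^*\big]H^k .$$
Let $S\varphi(T,\theta)=H^a\varphi(T,\theta^*)$. This operator sends $H^k$ to $H^{a-k}$ and exchanges multiplication by $c$ and by $c^*$. The displayed formula then shows that $S^{-1}\mathcal M_{a,b}S-\mathcal M_{a,a'}$ annihilates every $H^k$.

This difference is a differential operator in $\theta$ alone, of order at most two. So it vanishes wherever $H_\theta\ne0$, and hence everywhere. Uniqueness gives $Sg_{a,a'}=g_{a,b}$. ∎

We now compute the constant from a shift equation, a strategy familiar from Liouville theory and used for SLE in [9].

*Proof of Theorem 3.* Fix $m$ with $x>0$. Then $\Omega$ is a half-line $p>p_*$. Write $C(p)$ for the constant in Proposition 5.

*Analyticity.* By Koebe's estimates, $Z=\frac{1-r}{1+r}|zf'/f|\le1$. The exponent $\beta_1-p$ does not depend on $p$. Consider the entire functions
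$$p\mapsto(1-r^2)^{\beta_1-p}\int_{\pi/2}^{3\pi/2}\mathbb E\big[Z^p|f/z|^m\big]d\theta .$$
Their modulus at $p$ is at most their value at any real $p'\le\operatorname{Re}p$. For real $p>p_*$ they converge, as $r\to1$, to a fixed positive multiple of $4^{-p}C(p)$. By Vitali's theorem, $4^{-p}C(p)$ extends holomorphically to $\operatorname{Re}p>p_*$ and is bounded on each smaller half-plane.

Put
$$p(\gamma)=\gamma(1+2\tau-\gamma)/\tau,\qquad a=\gamma_1-\gamma,\qquad a'=\gamma_1+\gamma-1-2\tau .$$
Then $aa'/\tau=p(\gamma)-p(\gamma_1)$. The strip $\Sigma=\{|\operatorname{Re}\gamma-\frac12-\tau|<\gamma_1\}$ has width $2\gamma_1>\tau$. The map $p(\cdot)$ sends it into $\{\operatorname{Re}p>p_*\}$, and the image contains $(p_*,\infty)$. So
$$Q(\gamma)=C(p(\gamma))/\mathcal C(a,a')$$
is holomorphic on $\Sigma$, and it suffices to show that $Q\equiv1$.

*Periodicity.* Take $\gamma$ real and close to $(1+\tau)/2$, with $a$ and $b=\tau-\gamma_1-\gamma$ not integers. The pair $(-1-b,-1-a)$ corresponds to the same $m$ and to $\tilde\gamma=1+\tau-\gamma$. Note that $p(\tilde\gamma)=p(\gamma+\tau)$.

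Both $\gamma$ and $\tilde\gamma$ lie in $\Sigma$, and each is the smaller root of its polynomial $A$. Both $a$ and $-1-b=a'+\tau$ are close to $X-\frac12>-\frac12$. So Proposition 5 applies with $\nu=-\gamma$ and with $\nu=-\tilde\gamma$. Comparing the asymptotics of the two sides of Lemma 6(i) gives
$$C(p(\gamma))\,M(a)=C(p(\gamma+\tau))\,M(a'+\tau).$$

The standard integral for the digamma function gives $(\log M)'(s)=\log4-\int_0^\infty e^{-st}(e^{t/2}+1)^{-1}dt$. Therefore
$$\log\frac{M(a)}{M(a'+\tau)}=(a-a'-\tau)\log4+\int_0^\infty\frac{e^{-at}-e^{-(a'+\tau)t}}{e^{t/2}+1}\frac{dt}t=\log\frac{\mathcal C(a-\tau,a'+\tau)}{\mathcal C(a,a')} .$$
Hence $Q(\gamma+\tau)=Q(\gamma)$. By analytic continuation, $Q$ extends to an entire $\tau$-periodic function.

*Growth.* On a closed substrip of $\Sigma$ of width $\tau$, write $a=\alpha+iv$ and $a'=\alpha'-iv$. Then
$$\operatorname{Re}I(a,a')=I(\alpha,\alpha')+\int_0^\infty(1-\cos vt)\,\frac{e^{-\alpha t}+e^{-\alpha't}}{t(e^{t/2}+1)(e^{\tau t}-1)}\,dt .$$
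The fraction is $1/(\tau t^2)+O(1/t)$ near $0$ and decays exponentially at infinity. So
$$\operatorname{Re}I=\frac{\pi|v|}{2\tau}+O(\log(2+|v|)).$$
Since $4^{-p}C(p)$ is bounded there, $Q=O(e^{\operatorname{Re}I})=o(e^{2\pi|v|/\tau})$. An entire $\tau$-periodic function with this growth is constant.

Finally, $\gamma_1\in\Sigma$ because $X>\frac14$. At $\gamma=\gamma_1$ we have $a=0$ and $g_{0,b}\equiv1$, so $C=1=\mathcal C(0,a')$. Thus $Q\equiv1$. ∎

## 6. The integral means of $|f'|^2$

Now let $p=m=2$. The roots of $A$ are $1$ and $2\tau$. These parameters lie in $\Omega$ exactly when $\gamma_1+\tau>\frac12$, that is, when $\kappa<\kappa_c$. Let
$$W(r)=\frac1{2\pi}\int_0^{2\pi} G\,d\theta=\sum_{n\ge1} n^2\,\mathbb E|a_n|^2\,r^{2n-2}.$$
For $\kappa<\kappa_c$, Proposition 5 with $\nu=0$ and Theorem 3 give
$$W(r)\sim\mathcal C(\gamma_1-1,\gamma_1-2\tau)\,M(\gamma_1)\,(1-r^2)^{-\beta_1}. \tag{10}$$

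For the rest of this section let $\kappa\ge\kappa_c$. Take $\gamma=2\tau$ in §5, so that $a,b$ are as in Theorem 1. Then
$$0<a<-b\le\tfrac12,\qquad d:=a+b+\tfrac12=\tfrac12-3\tau\in[a,\tfrac12),$$
and $b=-\frac12$ exactly when $\kappa=\kappa_c$. Put $u=(1-r^2)^{ab/\tau}g_{a,b}$. Then
$$G=(1-r^2)^{-8/\kappa}|1-z|^{4\tau}u,\qquad\mathcal Nu=0,\quad\text{where }\mathcal N=\mathcal M_{a,b}-ab\,r .$$

**Step 1: $u(T,0)\to\mathcal C(a,b)$.** The parameters attached to the pair $(a,a')$ have $X=\frac12(a-a')>\frac14$ and $Y=\frac12(a-b)<X+\frac1\kappa$, so they lie in $\Omega$. For them, Theorem 3 says that
$$(1-r^2)^{ab/\tau}H^{-a}g_{a,a'}\to\mathcal C(a,b)\quad\text{in }L^1_{\rm loc}(0,2\pi).$$
By Lemma 6(ii), the left side equals $u(T,\theta^*)$.

If $|\theta-\pi|\le\varepsilon$, then $\theta^*=O(\varepsilon e^{-T})$ modulo $2\pi$. Koebe's estimates give $\partial_\theta\log u=O(e^T)$. So $u(T,\theta^*)=e^{O(\varepsilon)}u(T,0)$ for these $\theta$. Average over $\theta$, let $T\to\infty$, and then let $\varepsilon\to0$.

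**Step 2: an approximate solution.** We use hypergeometric comparison functions, in the spirit of [5]. Let $\eta=h/2$, $\vartheta=\eta\,d/d\eta$ and
$$\mathcal H=\vartheta(\vartheta-a-b-\tfrac12)-\eta(\vartheta-a)(\vartheta-b).$$
We have $c=1-2\eta+O(e^{-2T})$ and $c^*=1-w+O(e^{-2T})$. So by (2), for a function $\varphi(\eta)$,
$$\mathcal N\varphi=2\mathcal H\varphi+O(w+e^{-T})\big(|\vartheta\varphi|+|\vartheta^2\varphi|\big)+O(e^{-T})|\varphi| . \tag{11}$$

The function $\psi_b(\eta)={}_2F_1(-a,-b;\frac12;1-\eta)$ is analytic on $(0,2)$ and satisfies $\mathcal H\psi_b=0$. By Gauss's connection formula, near $0$ it has the form $\varphi_1(\eta)+\eta^d\varphi_2(\eta)$, with $\varphi_1,\varphi_2$ analytic in $(\eta,b)$. Moreover
$$\psi_b(0)=\frac{\sqrt\pi\,\Gamma(d)}{\Gamma(a+\frac12)\Gamma(b+\frac12)} .$$

If $b>-\frac12$, set $\Psi=\psi_b(\eta)/\psi_b(0)$. The nonconstant coefficients of the series for $\psi_b$ are negative, so $\psi_b\ge\psi_b(0)>0$ on $[0,1]$.

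If $b=-\frac12$, then $\psi_b=\eta^a$. Let $\chi=\partial_b\psi_b|_{b=-1/2}$, with $a$ held fixed. Differentiating in $b$ gives $\mathcal H\chi=a\eta^a$ and $\chi(0)=\sqrt\pi\,\Gamma(a)/\Gamma(a+\frac12)>0$. Set
$$\Psi=\big(\chi(\eta)+\kappa aT\eta^a\big)/\chi(0).$$
Then $\Psi\ge\text{const}\cdot(1+T\eta^a)$ for large $T$.

In both cases $\Psi$ is bounded below by a positive constant for large $T$, and $\Psi(T,0)\to1$. The leading terms of $\mathcal N\Psi$ vanish; in the second case, $2\mathcal H\chi=2a\eta^a$ cancels $-\tau\kappa a\eta^a$.

Fix $0<\delta<a$. For each of the functions $\psi_b,\chi,\eta^a$, the derivatives in (11) are $O(\eta^\delta)$. Also $w\eta^\delta=O(e^{-2\delta T})$. Hence $\mathcal N\Psi=O(e^{-\delta T})\Psi$. For a large constant $L$, the functions $\Psi^\pm=\Psi\exp(\mp Le^{-\delta T})$ therefore satisfy
$$\mathcal N\Psi^+\le0\le\mathcal N\Psi^-\quad\text{for large }T .$$

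**Step 3: comparison.** On $[0,2\pi]$ let $V=e^{-\kappa a(b+1/2)T}\sin^{2a}(\theta/2)$. Using $\mathcal H\eta^a=-a(b+\frac12)\eta^a$, we find on $(0,2\pi)$ that
$$\mathcal NV=(\coth T-1)V_{\theta\theta}+ab(1-r)V\le0 .$$
The inequality holds because $V$ is concave in $\theta$ and $ab<0$. Also $V/\Psi\to0$ uniformly as $T\to\infty$.

Write $\mathcal C=\mathcal C(a,b)$ and let $0<\varepsilon<\mathcal C$. By Step 1 there is a large $T_0$ such that $(\mathcal C-\varepsilon)\Psi^-<u<(\mathcal C+\varepsilon)\Psi^+$ at $\theta=0,2\pi$ for all $T\ge T_0$. By continuity, for $K$ large enough,
$$(\mathcal C-\varepsilon)\Psi^--KV\le u\le(\mathcal C+\varepsilon)\Psi^++KV$$
holds at $T=T_0$ for all $\theta$. By the parabolic maximum principle it holds for all $T\ge T_0$. Hence $u/\Psi\to\mathcal C$ uniformly in $\theta$.

It remains to integrate. The mean of $|1-e^{i\theta}|^{4\tau}\cos^{2n}(\theta/2)$ is $M(2\tau)(\frac12)_n/(1+2\tau)_n$. So for $\kappa>\kappa_c$,
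$$W(r)\sim\mathcal C(a,b)M(2\tau)\frac{{}_2F_1(-a,-b;1+2\tau;1)}{{}_2F_1(-a,-b;\frac12;1)}\,(1-r^2)^{-8/\kappa}. \tag{12}$$
For $\kappa=\kappa_c$, using $2\tau+a=\gamma_1$,
$$W(r)\sim\mathcal C(a,b)\frac{\kappa a\,M(\gamma_1)}{4^a\chi(0)}\,(1-r^2)^{-8/\kappa}\log\frac1{1-r^2}. \tag{13}$$

## 7. Proof of Theorem 1

Let $v_n=\mathbb E|a_n|^2$. Each of (10), (12) and (13) has the form
$$W(r)\sim K(1-r^2)^{-\beta}\Big(\log\frac1{1-r^2}\Big)^j,\qquad K>0,\quad\beta>0,\quad j\in\{0,1\}.$$
In (10), $\beta>0$ because $\kappa_c<30$. Karamata's Tauberian theorem gives
$$\sum_{n\le N}n^2v_n\sim \frac{K\,N^\beta(\log N)^j}{\Gamma(\beta+1)}. \tag{14}$$

To pass to individual terms, apply the first equality in (4) with $p=0$, $m=2$ and $\nu=0$. Here $F=(1-r^2)^2\,\mathbb E|f(z)/z|^2$, $U(0)=\frac\kappa2-1$ and $D(0)=0$. Divide by $(1-r^2)^2$ and compare the coefficients of $r^{2n-1}$. This gives
$$nv_{n+1}-(n+1)v_n=\big(\tfrac\kappa2-1\big)\operatorname{Re}\mathbb E[a_{n+1}\bar a_n].$$
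The right side is $O(v_n+v_{n+1})$, so $v_{n+1}=(1+O(1/n))v_n$ for large $n$.

It follows that $n^2v_n=e^{O(\varepsilon)}N^2v_N$ for $N<n\le(1+\varepsilon)N$. Sum over this range, use (14), and let $N\to\infty$ and then $\varepsilon\to0$. We obtain
$$v_N\sim \frac{K}{\Gamma(\beta)}\,N^{\beta-3}(\log N)^j .$$
With the constants in (10), (13) and (12), this is (i), (ii) and (iii) respectively. ∎
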